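\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fL}{\mathfrak L}
\newcommand{\HH}{H^2_{\mathbb C^n}}

\begin{document}

\title{Hyponormal Functions of Block Toeplitz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curto, Hwang and Lee proved that $T_\Phi$ is normal or analytic if $T_\Phi$ and $T_\Phi^2$ are hyponormal and $\Phi$ is a rational matrix function whose co-analytic part has a coprime factorization. We strengthen this theorem in three ways.

First, we show that the square may be replaced by any non-affine entire function. This fails for some rational functions of degree two.

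Second, for polynomials we remove the assumption that $T_\Phi$ is hyponormal. It suffices that $\Phi$ is normal and of bounded type and that $p(T_\Phi)$ is hyponormal for one polynomial $p$ of degree at least two.

Third, under these weaker assumptions we describe $T_\Phi$ without any coprimeness condition. It has a normal part, an analytic part, and a remainder acting inside a model space.
\end{abstract}

\maketitle

\section{Introduction}

Subnormality is preserved by the holomorphic functional calculus, but hyponormality is not. Toeplitz operators give the standard example: $T_{\bar z+2z}$ is hyponormal and its square is not. They are also the subject of Halmos's Problem 5 \cite{Ha}, which asks whether a subnormal Toeplitz operator must be normal or analytic. The answer is no in general \cite{CoL}, and yes for scalar symbols of bounded type \cite{Ab}. In this paper we ask when the hyponormality of a single function of a block Toeplitz operator already forces such a conclusion.

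We first fix notation. An operator $T$ is \emph{hyponormal} if $[T^*,T]:=T^*T-TT^*\ge0$. Let $P$ be the orthogonal projection of $L^2_{\mathbb C^n}(\mathbb T)$ onto $\HH$, and let $P^\perp=I-P$. For $\Phi\in L^\infty_{M_n}$ put
$$
T_\Phi g=P(\Phi g),\qquad H_\Phi g=P^\perp(\Phi g)\qquad(g\in\HH).
$$
We call $T_\Phi$ \emph{analytic} if $\Phi\in H^\infty_{M_n}$. The symbol $\Phi$ is \emph{normal} if $\Phi^*\Phi=\Phi\Phi^*$ a.e., and \emph{of bounded type} if its entries are quotients of $H^\infty$ functions. We shall use the following criterion.

\medskip
\noindent\textbf{The Gu--Hendricks--Rutherford Theorem} (\cite{GHR}). \emph{$T_\Phi$ is hyponormal exactly when $\Phi$ is normal and}
\begin{equation}\label{ghr}
\Phi=K\Phi^*+G\quad\text{for some } K,G\in H^\infty_{M_n}\text{ with }\|K\|_\infty\le1 .
\end{equation}

Curto and Lee \cite{CuL} showed that a scalar trigonometric Toeplitz operator is normal or analytic if it and its square are hyponormal. C.~Gu extended this to scalar symbols of bounded type (see the account in \cite{CHL1}). The matrix version is our starting point.

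\medskip
\noindent\textbf{The Curto--Hwang--Lee Theorem} (\cite[Theorem 4.5]{CHL1}). \emph{Suppose that $\Phi$ is rational and $(P^\perp\Phi)^*=\theta B^*$, where $\theta$ is a finite Blaschke product and $B\in H^2_{M_n}$ is coprime with $\theta I_n$. Then hyponormality of $T_\Phi$ and $T_\Phi^2$ forces $T_\Phi$ to be normal or analytic.}
\medskip

Zhu, Lu and Zu \cite{ZLZ} extended this to the case where $\Phi$ and $\Phi^*$ are of bounded type and $\theta$ is any inner function. Theirs is the strongest version we know of.

The coprimeness assumption gives $\ker H_\Phi=\theta\HH$ \cite[Remark 2.2]{CHL1}. Two weaker conditions have been studied. The symbol has a \emph{tensored-scalar singularity} if $\ker H_\Phi\subseteq\theta_0\HH$ for a nonconstant inner function $\theta_0$ \cite{CHL2}. It has a \emph{matrix pole} if $\ker H_\Phi\subseteq(z-\alpha)\HH$ for some $\alpha\in\mathbb D$ \cite{CHKL}. Those papers, like the recent \cite{ACHLP}, prove versions of Abrahamse's theorem in which $T_\Phi$ is hyponormal and leaves $\ker[T_\Phi^*,T_\Phi]$ invariant. We make no invariance assumption.

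In Section 3 we replace the square by an arbitrary non-affine entire function $f$, such as the exponential. We prove that if $\Phi$ is of bounded type with a matrix pole, and $T_\Phi$ and $f(T_\Phi)$ are hyponormal, then $T_\Phi$ is normal (Theorem \ref{entire}). The proof in \cite{CHL1} starts from a subspace on which the self-commutator of $T_\Phi^2$ vanishes, and no such subspace is available for transcendental $f$. Instead we extend the self-commutator of $f(T_\Phi)$, as a positive form, to functions with poles in $\mathbb D$. Example \ref{rational} shows that one pole of $f$ can destroy the result.

In Section 4 we treat polynomials, and there $T_\Phi$ itself need not be hyponormal. Suppose that $\Phi$ is normal and of bounded type and that $p(T_\Phi)$ is hyponormal for some polynomial $p$ of degree at least two. Nothing is assumed about the type of $\Phi^*$. If $\Phi$ has a tensored-scalar singularity, then $T_\Phi$ is normal (Theorem \ref{poly}); this contains the theorem of \cite{ZLZ}. For general $\Phi$, Theorem \ref{structure} splits $T_\Phi$ into a normal part, an analytic part and a remainder, which is finite-dimensional when $\Phi$ is rational. Example \ref{shift} shows that the remainder is needed and answers \cite[Problem 6.3]{CHL1} in the negative.

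For transcendental $f$ we have not removed the hyponormality of $T_\Phi$ or the need for a pole. Section 5 records these questions.

\section{Basic Notions and Preliminaries}

Throughout, $\Phi\in L^\infty_{M_n}$ is normal and of bounded type unless stated otherwise. We write $T=T_\Phi$ and $C=[T^*,T]$. Then
\begin{equation}\label{C}
C=H_{\Phi^*}^*H_{\Phi^*}-H_\Phi^*H_\Phi,\qquad
Cg=P\bigl(\Phi P^\perp\Phi^*g-\Phi^*P^\perp\Phi g\bigr).
\end{equation}
For an entire function $f(t)=\sum c_kt^k$, the Leibniz rule gives
\begin{equation}\label{Q}
Q:=[f(T)^*,f(T)]=\sum_{a,b,i,j\ge0}\bar c_{i+b+1}\,c_{j+a+1}\;T^{*i}T^jCT^aT^{*b}.
\end{equation}
The rest of this section is needed only in Section 4.

Let $\fN$ be the field of functions of bounded type, also viewed as meromorphic functions in $\mathbb D$. Let $\fN^+$ be the Smirnov class, so that $\fN^+\cap L^\infty=H^\infty$. Finitely many elements of $\fN$ can be made bounded by multiplying by one outer function, and outer functions are units of $\fN^+$.

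By a \emph{factor} we mean a monic irreducible factor $q$ of $\det(tI-\Phi)$ in $\fN[t]$. The product of the distinct factors annihilates $\Phi$, because a normal nilpotent matrix is zero. The Chinese remainder theorem gives nonzero idempotents $\Pi_q\in\fN[\Phi]$ with
$$
\sum_q\Pi_q=I,\qquad q(\Phi)\Pi_q=0,\qquad F_q:=\fN[\Phi]\Pi_q\ \text{a field}.
$$
Each $\Pi_q(z)$ is a normal idempotent, hence an orthogonal projection. We call $q$ \emph{polar} if $q\notin H^\infty[t]$, \emph{constant} if $q=t-c$ with $c\in\mathbb C$, and \emph{analytic} otherwise. We call $q$ \emph{regular} if $\Phi^*\Pi_q\in F_q$.

\begin{lemma}\label{irregular}
Suppose that $q$ is not regular.
\begin{enumerate}
\item[(a)] If $y$ and $\Phi^*y$ lie in $\fN^n$, then $\Pi_qy=0$. The same holds for rows.
\item[(b)] If $r$, $s$ and $\Phi s-\Phi^*r$ are orthogonal to $\HH$, then $\Pi_qs=0$.
\item[(c)] If $Cg=0$, then $\Pi_qg=0$.
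\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise we may assume that $y=\Pi_qy\neq0$. Let $k=\deg q$. The vectors $y,\Phi y,\dots,\Phi^{k-1}y$ are independent over $\fN$, so one of their $k\times k$ minors is nonzero a.e. By normality, $\Phi^*\Pi_q=\sum_{i<k}\gamma_i\Phi^i\Pi_q$ a.e.\ for some scalar functions $\gamma_i$. Apply this to $y$. Cramer's rule gives $\gamma_i\in\fN$, so $q$ is regular, a contradiction.

(b) The rows $r^*$, $s^*$ and $s^*\Phi^*-r^*\Phi$ have entries in $H^2$. Hence $s^*\Phi^*$ is of bounded type, and (a) applies.

(c) By \eqref{C} and (b), $\Pi_qP^\perp\Phi^*g=0$. Thus $\Phi^*\Pi_qg=\Pi_qT^*g\in\fN^n$, and (a) applies.
\end{proof}

To treat singular inner functions like poles we use valuations. Let $\fL$ be an algebraic closure of the quotient of the algebra of measurable functions on $\mathbb T$ (modulo null functions) by a maximal ideal. Then $\fN\subseteq\fL$, and algebraic identities between measurable matrix functions persist over $\fL$. A multiplicatively written Krull valuation $|\cdot|_v$ of $\fL$ is \emph{admissible} if $\{x\in\fN:|x|_v\le1\}$ is a localization of $\fN^+$ at a prime ideal. For vectors and matrices, $|\cdot|_v$ denotes the maximum over the entries. The next lemma is standard for domains with greatest common divisors (cf.\ \cite{Gi}).

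\begin{lemma}\label{transfer}
\begin{enumerate}
\item[(a)] An element $x\in\fN$ lies in $\fN^+$ if and only if $|x|_v\le1$ for all admissible $v$.
\item[(b)] Let $\mathcal V$ be a subspace of $\fN^k$ and let $A,B$ be matrices over $\fN$ with $k$ columns. Suppose that $Ay\in H^2$ implies $By\in H^2$ whenever $y\in\mathcal V$ and $y,Ay,By$ are bounded. Then $|By|_v\le|Ay|_v$ for all admissible $v$ and all $y$ in the $\fL$-span of $\mathcal V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x=a/b\notin\fN^+$, where $b$ is a nonconstant inner function coprime to $a\in\fN^+$. Choose a maximal family $\mathcal U$ of nonconstant inner functions which contains $b$ and is closed under taking the gcd of two members. The multiples of members of $\mathcal U$ form an ideal $\mathfrak p$. By maximality, a function is outside $\mathfrak p$ exactly when it is coprime to some member of $\mathcal U$, so $\mathfrak p$ is prime. Of two coprime functions at most one lies in $\mathfrak p$. Hence $\fN^+_{\mathfrak p}$ is a valuation ring not containing $x$. Its valuation extends to $\fL$ by Chevalley's theorem. The other implication is clear.

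(b) Multiplying by outer functions, we see that $Ay\in\fN^+$ implies $By\in\fN^+$ for all $y\in\mathcal V$. Clearing denominators, the same holds for $\mathcal O=\{x\in\fN:|x|_v\le1\}$ in place of $\fN^+$. After choosing a basis we may take $\mathcal V=\fN^k$. Elimination, pivoting on entries of largest value, gives
$$
E_1AE_2=\begin{bmatrix}I&0\\0&0\end{bmatrix}
$$
with $E_1$ invertible over $\mathcal O$ and $E_2$ invertible over $\fN$. The implication forces $BE_2=[B_1\ \ 0]$ with $B_1$ over $\mathcal O$. So $B=B'A$ with $B'$ over $\mathcal O$.
\end{proof}

An \emph{eigenpair} is a pair $(\lambda,\mu)\in\fL^2$ with $\Phi e=\lambda e$ and $\Phi^*e=\mu e$ for some nonzero $e\in\fL^n$. It \emph{belongs to} $q$ if $q(\lambda)=0$, or equivalently $\Pi_qe=e$. Every root of $q$ occurs in an eigenpair, since $\Phi$ and $\Phi^*$ commute. The coefficients of $q$ are bounded on $\mathbb T$. So, by Lemma \ref{transfer}(a), $q$ is polar exactly when $|\lambda|_v>1$ for some root $\lambda$ and some admissible $v$.

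\begin{lemma}\label{const}
If $q$ is regular and analytic, then $|\mu|_v>1$ for some eigenpair belonging to $q$ and some admissible $v$.
\end{lemma}

\begin{proof}
Otherwise, for each $k$, both $\operatorname{tr}(\Phi^k\Pi_q)$ and its conjugate $\operatorname{tr}(\Phi^{*k}\Pi_q)$ lie in $H^\infty$ by Lemma \ref{transfer}(a). Then the power sums of the roots of $q$ are constants. So $q\in\mathbb C[t]$, and $q$ is constant.
\end{proof}

\section{Entire Functions of Block Toeplitz Operators}

Up to and including Proposition \ref{unimodular}, we assume that $\Phi^*$ is also of bounded type, that $f$ is entire, and that $T$ and $f(T)$ are hyponormal. Fix an inner function $\theta$ with $\theta\Phi,\theta\Phi^*\in H^\infty_{M_n}$, and put
$$
\mathcal X=\HH+\operatorname{span}\Bigl\{\frac{e}{z-z_0}:\ e\in\mathbb C^n,\ z_0\in\mathbb D,\ \theta(z_0)\ne0\Bigr\}.
$$
This space is invariant under multiplication by $H^\infty_{M_n}$. The identity
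\begin{equation}\label{expand}
\frac1{z-z_0}=\frac{1-(\theta/\theta(z_0))^N}{z-z_0}+\frac{\theta^N}{\theta(z_0)^N(z-z_0)}
\end{equation}
shows that each $u\in\mathcal X$ can be written, for every $N\ge1$, as
$$
u=u_N+\theta^N\tilde u_N,\qquad u_N\in\HH,\quad\tilde u_N\in\mathcal X,\quad\|u_N\|\le M^N,
$$
with $M$ depending only on $u$. Define
$$
Tu=Tu_1+\theta\Phi\tilde u_1,\qquad T_*u=T^*u_1+\theta\Phi^*\tilde u_1,\qquad Yu=C^{1/2}u_1 .
$$
These do not depend on the decomposition. Indeed $\theta\mathcal X\cap\HH=\theta\HH$, and on this space $T$ and $T^*$ are multiplications and $C$ vanishes. Using $N=2$ we find that $T_*T-TT_*=C^{1/2}Y$ on $\mathcal X$.

\begin{lemma}\label{form}
The series
$$
Q(u,u')=\sum_{a,b,i,j\ge0}\bar c_{i+b+1}\,c_{j+a+1}\,\langle YT^aT_*^bu,\;YT_*^jT^iu'\rangle
$$
converges and defines a positive semidefinite form on $\mathcal X$.
\end{lemma}

\begin{proof}
Let $w$ be a word of length $k$ in $T$ and $T_*$. Then $Ywu_N=Ywu$ for $N>k$. Consequently $\|Ywu_N\|\le M_1^{k+1}$ for all $N$, with $M_1$ independent of $w$ and $N$. Since $f$ is entire, \eqref{Q} and dominated convergence give $Q(u,u')=\lim_N\langle Qu_N,u_N'\rangle$.
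\end{proof}

Let $\Phi^\sharp$ be the meromorphic function in $\mathbb D$ with boundary values $\Phi^*$, and fix $\alpha\in\mathbb D$. The matrices $\Phi$ and $\Phi^\sharp$ commute, so they can be triangularized simultaneously over the field of convergent Puiseux series at $\alpha$. Thus, after a substitution $z_0=\alpha+\tau^\ell$, each of the $n$ diagonal pairs consists of germs $\lambda(\tau),\mu(\tau)$ meromorphic at $\tau=0$. For each pair there is a holomorphic germ $e(\tau)$, with $e(0)\neq0$, such that
$$
\Phi(z_0)e=\lambda e,\qquad\Phi^\sharp(z_0)e=\mu e .
$$
We call $(\lambda,\mu)$ a \emph{branch} at $\alpha$. We write $\nu=\bar\mu$, and a prime denotes evaluation at a second parameter $\tau'$.

\begin{lemma}\label{asymp}
Suppose that $\lambda$ has a pole at $\tau=0$ and that $\lambda/\mu\to\kappa$ with $|\kappa|<1$. Then there are vectors $u=u(\tau)\in\mathcal X$ such that, as $\tau,\tau'\to0$ independently,
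\begin{equation}\label{main}
\begin{aligned}
(\lambda-\nu')\overline{(\lambda'-\nu)}\,Q(u,u')
&=\bigl(f(\lambda)-f(\nu')\bigr)\overline{\bigl(f(\lambda')-f(\nu)\bigr)}\\
&\quad+o(1)\bigl(1+|f(\lambda)|+|f(\nu')|\bigr)\bigl(1+|f(\lambda')|+|f(\nu)|\bigr).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $R(s)=(s-T)^{-1}$ and $R_*(t)=(t-T^*)^{-1}$ for the resolvents on $\HH$. For small $\tau\ne0$ let $h=e/(z-z_0)\in\mathcal X$. The functions $(T-\lambda)h$ and $(T_*-\mu)h$ have no pole at $z_0$, so they lie in $\HH$. Put
$$
u=h+R(\lambda)(T-\lambda)h,\qquad y=Yu,\qquad\xi=(T_*-\mu)u\in\HH .
$$
Then $Tu=\lambda u$. The commutation relation gives $(T-\lambda)\xi=-C^{1/2}y$, so $\xi=R(\lambda)C^{1/2}y$.

We claim that $y\neq0$ for small $\tau$. If $y=0$, then $\xi=0$, and hence
$$
(\Phi-\lambda)u=H_\Phi u_1,\qquad(\Phi^*-\mu)u=H_{\Phi^*}u_1 .
$$
By \eqref{C} these have equal $L^2$ norms. Since $u\ne0$, we get $|\mu|\le|\lambda|+2\|\Phi\|_\infty$, which fails for small $\tau$.

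Difference quotients of $H^2$ functions at $z_0$ depend holomorphically on $z_0$. Therefore, by \eqref{expand}, $y(\tau)$ is meromorphic at $0$. After multiplying $u$ by a constant and a power of $\tau$, we may assume that $y(\tau)$ tends to a unit vector. Then $\langle y,y'\rangle\to1$ and $\|\xi\|=O(1/|\lambda|)$.

The operators $T$ and $T_*$ act boundedly on $\HH\dotplus\mathbb Cu$, and likewise for $u'$. For large $s$ and $t$,
$$
\begin{aligned}
(s-T)^{-1}(t-T_*)^{-1}u&=\frac{u+(s-\lambda)R(s)R_*(t)\xi}{(s-\lambda)(t-\mu)},\\
(\bar s-T_*)^{-1}(\bar t-T)^{-1}u'&=\frac{u'+R_*(\bar s)\xi'}{(\bar s-\mu')(\bar t-\lambda')}.
\end{aligned}
$$
Expanding the left-hand sides in geometric series, we obtain
$$
Q(u,u')=\frac1{(2\pi i)^2}\oint\!\!\oint
\frac{f(s)\,\overline{f(\bar t)}\,W(s,t)}{(s-\lambda)(s-\nu')(t-\overline{\lambda'})(t-\bar\nu)}\,ds\,dt,
$$
where the integrals are over large circles and
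$$
W(s,t)=\bigl\langle y+(s-\lambda)C^{1/2}R(s)R_*(t)\xi,\ y'+C^{1/2}R_*(\bar s)\xi'\bigr\rangle .
$$
Let $\rho=\|T\|+1$. On $|s|,|t|\ge\rho$ the function $W$ is holomorphic, and uniformly there
$$
W(s,t)=1+o(1)+O(1/|st|).
$$
Now shrink both circles to radius $\rho$. After multiplication by $\lambda-\nu'$, the integration in $s$ becomes evaluation at $\lambda$, minus evaluation at $\nu'$, plus integration against a measure on $|s|=\rho$. This measure has total variation $O(1/|\lambda|+1/|\nu'|)=o(1)$. The same holds in $t$, with the points $\overline{\lambda'}$ and $\bar\nu$. At the four pairs of points, $W=1+o(1)$. This proves \eqref{main}. (If $\lambda=\nu'$ or $\lambda'=\nu$, then \eqref{main} is trivial.)
\end{proof}

The next proof uses the classical principle that a positive analytic kernel continues along its diagonal.

\begin{lemma}\label{kernel}
Let $0<|\kappa|<1$ and
$$
\mathsf k(x,x')=\frac1{(x-\overline{x'}/\bar\kappa)(\overline{x'}-x/\kappa)}.
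$$
Then $\mathsf k$ is not positive semidefinite on any sequence of distinct points $x_0,x_1,\dots$ converging to a point $x_*\ne0$.
\end{lemma}

\begin{proof}
There is $\varepsilon\in(0,1)$ such that, for every $p\ne0$, the kernel is holomorphic in $(x,\overline{x'})$ for $|x-p|,|x'-p|\le\varepsilon|p|$. Suppose that $\mathsf k(x_i,x_j)=\langle F_i,F_j\rangle$ for vectors $F_j$ in a Hilbert space. Put $\delta=\varepsilon|x_*|$. We may assume that $|x_j-x_*|<\delta/10$ for all $j$.

The squared norm of the divided difference $F[x_0,\dots,x_j]$ is a double divided difference of $\mathsf k$. By Cauchy's formula it is $O((0.9\,\delta)^{-2j})$. Hence the Newton series
$$
F(x)=\sum_jF[x_0,\dots,x_j]\,(x-x_0)\cdots(x-x_{j-1})
$$
converges for $|x-x_*|<\delta/2$, and $F(x_j)=F_j$. By the identity theorem, $\langle F(x),F(x')\rangle=\mathsf k(x,x')$.

Whenever this identity holds near a point $p\neq0$, Cauchy's estimates for $\mathsf k$ show that the Taylor series of $F$ at $p$ converges for $|x-p|<\varepsilon|p|$. The identity persists on that disk. Thus $F$ continues along every path in $\mathbb C\setminus\{0\}$. But $\langle F(x),F_0\rangle=\mathsf k(x,x_0)$ has a pole at $\bar x_0/\bar\kappa\ne0$, a contradiction.
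\end{proof}

\begin{proposition}\label{unimodular}
Suppose that $f$ is not affine. If $(\lambda,\mu)$ is a branch and $\lambda$ has a pole at $\tau=0$, then $|\lambda/\mu|\to1$ as $\tau\to0$.
\end{proposition}

\begin{proof}
By \eqref{ghr}, $\lambda e=\mu K(z_0)e+G(z_0)e$, so $|\lambda|\le|\mu|+\|G\|_\infty$. Hence $\mu$ has a pole, whose order is $\beta\ge1$ times that of $\lambda$, and $\kappa=\lim\lambda/\mu$ satisfies $|\kappa|\le1$. Assume that $|\kappa|<1$. We first claim that
\begin{equation}\label{min}
\min\{|f(\lambda)|,|f(\nu)|\}=O(|\lambda|)\qquad(\tau\to0).
\end{equation}
Fix $\tau'$ so small that the $o(1)$ in \eqref{main} has modulus at most $\frac12$ for $|\tau|\le|\tau'|$. It suffices to consider sequences $\tau\to0$ along which $f(\lambda)$ and $f(\nu)$ both tend to $\infty$. Along such a sequence, \eqref{main} for the pairs $(\tau,\tau')$ and $(\tau,\tau)$ gives
$$
|Q(u,u')|\ge c\,\frac{|f(\lambda)f(\nu)|}{|\lambda\nu|},\qquad
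Q(u,u)\le c'\,\frac{\max\{|f(\lambda)|,|f(\nu)|\}^2}{|\nu|^2}
$$
with positive constants $c,c'$. The second estimate uses $|\kappa|<1$. The Cauchy--Schwarz inequality now gives \eqref{min}.

By \eqref{min}, $f$ is not a polynomial of degree at least two, so it is transcendental. Fix an integer $M>\beta$. The function $f(x)/x^M$ is unbounded on $|x|\ge1$. By the maximum principle there is an unbounded connected set $\Gamma$ on which $|f(x)|\ge|x|^M$. From now on we use only small parameters $\tau$ with $\lambda\in\Gamma$. For these, $|\lambda|$ takes every sufficiently large value, and $f(\nu)=O(|\lambda|)$ by \eqref{min}. Put $w=u/f(\lambda)$. Then \eqref{main} gives
\begin{equation}\label{limit}
(\lambda-\nu')\overline{(\lambda'-\nu)}\,Q(w,w')\to1
\quad\text{if }|\lambda|=O(|\lambda'|^\beta)\text{ and }|\lambda'|=O(|\lambda|^\beta).
\end{equation}
There are two cases.

\smallskip
\emph{Case 1: $\beta>1$.} Put $\hat w=\mu w$. If $|\lambda|/|\lambda'|$ is fixed, then \eqref{limit} says that $Q(\hat w,\hat w')\to1$. Let $\tau'\to0$, and choose $\tau$ and $\tau''$ with $|\lambda|=|\nu'|/4$ and $|\lambda''|=4|\nu'|$. Then
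$$
Q(\hat w-\hat w'',\hat w-\hat w'')\to0,\qquad Q(\hat w',\hat w')\to1,
$$
so $Q(\hat w,\hat w')-Q(\hat w'',\hat w')\to0$. However, \eqref{limit} also applies to the pairs $(\tau,\tau')$ and $(\tau'',\tau')$, and it gives
$$
\begin{aligned}
|Q(\hat w,\hat w')|&=(1+o(1))\frac{|\nu'|}{|\lambda-\nu'|}\ge\frac45+o(1),\\
|Q(\hat w'',\hat w')|&=(1+o(1))\frac{|\nu'|}{|\lambda''-\nu'|}\le\frac13+o(1).
\end{aligned}
$$
This is a contradiction.

\smallskip
\emph{Case 2: $\beta=1$.} Now $\kappa\ne0$ and $\nu=(1+o(1))\bar\lambda/\bar\kappa$. Fix distinct numbers $r_0,r_1,\dots\in[1,2]$. For large $R$ choose parameters $\tau_j$ with $|\lambda_j|=Rr_j$. By a diagonal argument we may let $R\to\infty$ so that $\lambda_j/R\to x_j$ for every $j$. The $x_j$ are distinct. Passing to a subsequence in $j$, we may assume that they converge and are so close together that every $\mathsf k(x_i,x_j)$ is defined. By \eqref{limit}, $R^2Q(w_i,w_j)\to\mathsf k(x_i,x_j)$. This contradicts Lemmas \ref{form} and \ref{kernel}.
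\end{proof}

We can now prove the main theorem of this section.

\begin{theorem}\label{entire}
Let $\Phi\in L^\infty_{M_n}$ be of bounded type with a matrix pole, and let $f$ be a non-affine entire function. If $T_\Phi$ and $f(T_\Phi)$ are hyponormal, then $T_\Phi$ is normal.
\end{theorem}

\begin{proof}
Let $\ker H_\Phi\subseteq(z-\alpha)\HH$. Choose $N$ and an inner function $\theta_1$ with $\theta_1(\alpha)\ne0$ and $(z-\alpha)^N\theta_1\Phi\in H^\infty_{M_n}$. Suppose that $y$ and $\Phi y$ are holomorphic germs at $\alpha$, and let $y_N$ be the Taylor polynomial of $y$ of degree $N$. Then $\theta_1y_N\in\ker H_\Phi$, so $y(\alpha)=0$. Thus every diagonal entry in the local Smith form of $\Phi$ at $\alpha$ has a pole. In other words, $\Phi^{-1}$ is holomorphic at $\alpha$ and vanishes there.

Take $K$ and $G$ as in \eqref{ghr}. Then
$$
K\Phi^*=(I-G\Phi^{-1})\Phi,
$$
and the determinant of the right-hand side is a nonzero element of $\fN$. So $\det K\not\equiv0$, and $\Phi^*$ is of bounded type. In each of the $n$ branches $(\lambda_i,\mu_i)$ at $\alpha$, the function $\lambda_i$ has a pole. By Proposition \ref{unimodular},
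$$
|\det K(\alpha)|=\lim_{z\to\alpha}\frac{|\det\Phi(z)|}{|\det\Phi^\sharp(z)|}
=\lim_{\tau\to0}\prod_{i=1}^n\Bigl|\frac{\lambda_i}{\mu_i}\Bigr|=1 .
$$
Hence the contraction $K(\alpha)$ is unitary, and $K$ is constant by the maximum principle. Then $H_\Phi=KH_{\Phi^*}$, and $C=0$ by \eqref{C}.
\end{proof}

\begin{cor}
The Curto--Hwang--Lee Theorem remains true with $T_\Phi^2$ replaced by $f(T_\Phi)$, for any non-affine entire function $f$. In particular, if $\varphi$ is a scalar rational symbol and $T_\varphi$ and $e^{T_\varphi}$ are hyponormal, then $T_\varphi$ is normal or analytic.
\end{cor}

\begin{proof}
Here $\ker H_\Phi=\theta\HH$ for a finite Blaschke product $\theta$. So $\Phi$ is analytic or has a matrix pole.
\end{proof}

\begin{example}\label{rational}
Theorem \ref{entire} fails for suitable functions $f(x)=x+\varepsilon/x$. Let $0<t<s<1$ and $\varphi=(1-sz)(1-t\bar z)$, and let $U$ be the unilateral shift. Then $T=T_\varphi=(1-tU^*)(1-sU)$ is invertible and $C=(s^2-t^2)\,1\otimes1$. So $T$ is hyponormal, but neither normal nor analytic. Put $R=T^{-1}$ and $k_s=(1-sz)^{-1}$. Then $R1=k_s$, $R^*1=k_t$, and
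$$
(1-s^2)R^*R1=(1-t^2)RR^*1=\frac{sk_s-tk_t}{s-t}.
$$
For real $\varepsilon$, the self-commutator of $T+\varepsilon R$ is
$$
C-\varepsilon RCR-\varepsilon R^*CR^*+\varepsilon^2R^*RCRR^* .
$$
Take $\gamma=(s-t)^2(1-s^2)(1-t^2)$ and $\varepsilon=-\gamma/(st)$. The mixed terms cancel, and this operator equals
$$
(s^2-t^2)\Bigl(1\otimes1+\frac{\gamma}{t^2}\,k_s\otimes k_s+\frac{\gamma}{s^2}\,k_t\otimes k_t\Bigr)\ge0 .
$$
\end{example}

\section{Polynomials in Block Toeplitz Operators}

We no longer assume that $T$ is hyponormal or that $\Phi^*$ is of bounded type. In Lemmas \ref{poles}--\ref{curve}, $p(T)$ is hyponormal, where $p(t)=\sum_{k\le d}c_kt^k$ has degree $d=m+1\ge2$. The sum \eqref{Q} then runs over $a+j\le m$ and $b+i\le m$. Fix an inner function $\theta$ such that $\theta\Phi$, all $\theta\Pi_q$, and all $\theta\Phi^*\Pi_q$ with $q$ regular lie in $H^\infty_{M_n}$.

\begin{lemma}\label{poles}
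\begin{enumerate}
\item[(a)] For every eigenpair and every admissible $v$, if $|\lambda|_v>1$ then $|\mu|_v>1$.
\item[(b)] Every polar factor is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
The indices $a,b$ range over $0,\dots,d$. For $g\in\HH$ put $h_{ab}(g)=P^\perp\Phi^a\Phi^{*b}g$. Let $w$ be a word with $a\le m$ letters $T$ and $b\le m$ letters $T^*$. By induction on its length, $wg-\Phi^a\Phi^{*b}g$ is a bounded linear function of the $h_{a'b'}(g)$ with $a'\le a$ and $b'\le b$. Therefore so are
\begin{equation}\label{words}
H_\Phi wg-h_{a+1,b}(g)\quad\text{and}\quad H_{\Phi^*}wg-h_{a,b+1}(g).
\end{equation}

Fix a factor $q$. Let $\mathcal V$ consist of the families $(y_{ab})$ of vectors in $\fN^n$ such that $\sum x_{ab}y_{ab}=0$ whenever the rows $x_{ab}$ over $\fN$ satisfy $\sum x_{ab}\Phi^a\Phi^{*b}\Pi_q=0$. Such a family has $y_{ab}=\Pi_qy_{ab}$ and $y_{a+1,b}=\Phi y_{ab}$. For an eigenpair belonging to $q$, the family $(\lambda^a\mu^be)$ solves the same linear equations, so it lies in the $\fL$-span of $\mathcal V$.

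Let $(y_{ab})\in\mathcal V$ be bounded, with $y_{00}\in\HH$. We claim that there are $g_\nu\in\HH$ with
$$
h_{ab}(g_\nu)\to P^\perp y_{ab}\quad\text{for all }a,b .
$$
Indeed, let $(x_{ab})$ be a family in $(\HH)^\perp$ orthogonal to every family $(h_{ab}(g))$. Then $x=\sum(\Phi^a\Phi^{*b})^*x_{ab}$ is orthogonal to $\HH$. The rows $x_{ab}^*$ and $x^*$ have entries in $H^2$, so $\sum x_{ab}^*y_{ab}=x^*y_{00}$ by the definition of $\mathcal V$. Integrating gives $\sum\langle y_{ab},x_{ab}\rangle=0$, which proves the claim.

(a) Suppose that $y_{ab}\in\HH$ for all $a\le m$. Expand $\langle Qg_\nu,g_\nu\rangle$ by \eqref{C} and \eqref{Q}. By \eqref{words}, only the term with $a=i=m$ and $b=j=0$ survives in the limit, and
$$
\langle Qg_\nu,g_\nu\rangle\to-|c_d|^2\|P^\perp y_{d0}\|^2 .
$$
Hence $y_{d0}\in\HH$. Lemma \ref{transfer}(b) gives
$$
|\lambda|_v^d\le\max(1,|\lambda|_v)^m\max(1,|\mu|_v)^d,
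$$
and (a) follows.

(b) Suppose that $q$ is not regular and that $y_{ab}\in\HH$ for $a+b\le2m$. By \eqref{words}, $H_\Phi wg_\nu$ and $H_{\Phi^*}wg_\nu$ are bounded for the words $w$ considered above, and they tend to zero unless $w$ has length $2m$. Each term of $\langle Qg_\nu,g_\nu\rangle$ involves two words of total length at most $2m$. Hence $\langle Qg_\nu,g_\nu\rangle\to0$, and $Qg_\nu\to0$ because $Q\ge0$. On the other hand,
$$
Qg_\nu\to|c_d|^2P(\Phi s-\Phi^*r),\qquad s=P^\perp y_{md},\quad r=P^\perp y_{dm}.
$$
Lemma \ref{irregular}(b) gives $\Pi_qs=0$, so $\|s\|^2=\langle y_{md},s\rangle=0$. Then $P\Phi^*r=0$, so $\|r\|^2=\langle\Phi y_{mm},r\rangle=0$. By Lemma \ref{transfer}(b),
$$
\max\bigl(|\lambda^d\mu^m|_v,\ |\lambda^m\mu^d|_v\bigr)\le\max_{a+b\le2m}|\lambda^a\mu^b|_v .
$$
Every monomial on the right properly divides one on the left. So $|\lambda|_v$ and $|\mu|_v$ cannot both exceed $1$. By (a), $q$ is not polar.
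\end{proof}

Let $N_{k,l}$ be the set of $g\in\HH$ such that $Cwg=0$ for every word $w$ with at most $k$ letters $T$ and at most $l$ letters $T^*$. The subspace $\mathcal N=\bigcap_{k,l}N_{k,l}$ reduces $T$, and $T|\mathcal N$ is normal. The next proof iterates the device used in \cite{CHL1} of testing $Q$ on vectors where its quadratic form vanishes.

\begin{lemma}\label{deep}
Let $q$ be polar. There is an inner multiple $\omega$ of $\theta$ such that:
\begin{enumerate}
\item[(a)] $CT^k\omega\Pi_q\HH=\{0\}$ for all $k\ge0$;
\item[(b)] if $|\lambda|_v\le1$ implies $|\mu|_v\le1$ for all eigenpairs belonging to $q$ and all admissible $v$, then $\omega\Pi_q\HH\subseteq\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for $k\ge m$,
\begin{equation}\label{corner}
g,\ Tg,\ T^*g\in N_{k,k}\ \Longrightarrow\ TT^*g\in N_{k,k}.
\end{equation}
Let $w$ have at most $k+1$ letters of each kind. Since $g\in N_{k,k}$, the vector $wg$ does not depend on the order of the letters. Hence $Cwg=0$, except possibly when $w$ has exactly $k+1$ letters of each kind. Put $g'=(TT^*)^{k+1-m}g$. Then $Cg'=0$, and $Qg'=|c_d|^2CT^mT^{*m}g'$ by \eqref{Q}. So $\langle Qg',g'\rangle=0$, and therefore $Qg'=0$. This settles the remaining words and proves \eqref{corner}.

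Write $\Pi=\Pi_q$ and
$$
E_{k,l}=\{g\in\HH:\ \Pi g=g\ \text{ and }\ z^ig\in N_{k,l}\text{ for all }i\ge0\}.
$$
This subspace is shift-invariant. Since $q$ is regular, it contains every $g=\Pi g$ such that $\Phi^a\Phi^{*b}g\in\theta\HH$ for all $a\le k$, $b\le l$. In particular it contains $\theta^{k+l+2}\Pi\HH$. By the Beurling--Lax--Halmos Theorem it is the range of an inner matrix function, whose columns form a basis of $\Pi\fN^n$. Let $L_{k,l}$ be a left inverse of that matrix over $\fN$. For bounded $y\in\Pi\fN^n$, the function $L_{k,l}y$ is bounded, and it lies in $H^2$ exactly when $y\in E_{k,l}$.

Let $e\in\Pi\fL^n$ be an eigenvector of $\Phi$. By regularity it is also an eigenvector of $\Phi^*$. Lemma \ref{transfer}(b) gives
\begin{equation}\label{first}
|L_{k,l}\theta e|_v\le\max(1,|\lambda|_v)^k\max(1,|\mu|_v)^l\,|e|_v .
\end{equation}
By \eqref{corner}, if $k\ge m$, $y,\Phi y,\Phi^*y\in E_{k,k}$ and $\Phi\Phi^*y\in\HH$, then $\Phi\Phi^*y\in E_{k,k}$. Hence, by Lemma \ref{transfer}(b) again,
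$$
|\lambda\mu|_v\,|L_{k,k}e|_v\le\max\bigl\{\max(1,|\lambda|_v,|\mu|_v)\,|L_{k,k}e|_v,\ |\lambda\mu|_v\,|e|_v\bigr\}.
$$
If $|\lambda|_v>1$, then $|\mu|_v>1$ by Lemma \ref{poles}, and this forces $|L_{k,k}e|_v\le|e|_v$. The spaces $E_{k,l}$ decrease in $k$ and $l$, so $|L_{k,l}e|_v$ increases. Thus
\begin{equation}\label{second}
|L_{k,l}e|_v\le|e|_v\quad\text{for all }k,l,\text{ whenever }|\lambda|_v>1 .
\end{equation}

The matrix $\Phi$ is diagonalizable over $\fL$, and its spectral idempotents $P_\lambda$ have entries algebraic over $\fN$. Choose an inner function $\delta$ such that all entries of all $\delta P_\lambda$ are integral over $\fN^+$. Then $|\delta P_\lambda|_v\le1$ for every admissible $v$. Put $\omega=\theta\delta$.

For $y\in H^\infty_{\mathbb C^n}$ we have $\omega\Pi y=\sum_{q(\lambda)=0}\theta\,\delta P_\lambda y$. So \eqref{first} and \eqref{second} give $|L_{k,0}\omega\Pi y|_v\le1$ for all $v$. By Lemma \ref{transfer}(a), $\omega\Pi y\in E_{k,0}$, and (a) follows by density. Under the hypothesis of (b), the same argument applies to every $E_{k,l}$.
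\end{proof}

We next show that the eigenpairs of a polar factor lie on an algebraic curve. This curve is analogous to the discriminant curves of subnormal operators of finite type \cite{Ya}.

\begin{lemma}\label{curve}
Let $q$ be polar. There are constant matrices $V$ and $G_0$, with $V$ unitary, such that $\Delta_q(x,y)=\det(xI-yV-G_0)$ satisfies $\Delta_q(\Phi,\Phi^*)\Pi_q=0$. Moreover, $\omega\Pi_q\HH\subseteq\mathcal N$.
\end{lemma}

\begin{proof}
First, if $g,g'\in\ker C$, then
\begin{equation}\label{gram}
\langle(H_\Phi g)(z),(H_\Phi g')(z)\rangle_{\mathbb C^n}
=\langle(H_{\Phi^*}g)(z),(H_{\Phi^*}g')(z)\rangle_{\mathbb C^n}\quad\text{a.e.}
\end{equation}
Indeed, by \eqref{C}, the equations $\langle Cg,z^ig'\rangle=0=\langle z^ig,Cg'\rangle$ for $i\ge0$ say that the two sides have the same Fourier coefficients.

Write $\Pi=\Pi_q$ and $\Phi^*\Pi=\gamma(\Phi)\Pi$ with $\gamma\in\fN[t]$. Some coefficient of $q$ is unbounded in $\mathbb D$. So there is a closed disk $D\subset\mathbb D$ on which $\omega$ has no zeros, the coefficients of $q$ and $\gamma$ are holomorphic, and each $q(z_0,\cdot)$ has a root $\zeta$ with $|\zeta|>\|\Phi\|_\infty$. For such $z_0$ and $\zeta$, choose $0\neq e\in\operatorname{ran}\Pi(z_0)$ with $\Phi(z_0)e=\zeta e$. Put $\eta=\gamma(z_0,\zeta)$ and
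$$
h=\frac{\omega\theta^2\Pi e}{z-z_0},\qquad h_1=(\Phi-\zeta)h,\qquad h_2=(\Phi^*-\eta)h .
$$
The pole at $z_0$ cancels in $h_1$ and $h_2$, so $h_i=\Pi h_i\in\omega\HH$. Consequently $(T^*-\eta)h_1=(T-\zeta)h_2$.

Let $g=(T-\zeta)^{-1}h_1$. By Lemma \ref{deep}(a) and the Neumann series, $Cg=0$. Hence
$$
(T-\zeta)(T^*-\eta)g=(T^*-\eta)h_1=(T-\zeta)h_2,
$$
and so $(T^*-\eta)g=h_2$. The function $u=g-h\in\fN^n$ has a pole at $z_0$, so it is nonzero a.e.\ on $\mathbb T$. It satisfies
$$
(\Phi-\zeta)u=H_\Phi g,\qquad(\Phi^*-\eta)u=H_{\Phi^*}g .
$$

Carry this out for a sequence of distinct points $z_i\in D$. Choose $z_*\in\mathbb T$ at which every $u_i$ is nonzero and the countably many identities above hold. By \eqref{gram}, there is a unitary $V$ with
$$
(\Phi(z_*)-\zeta_i)u_i(z_*)=V(\Phi(z_*)^*-\eta_i)u_i(z_*)\quad\text{for all }i .
$$
With $G_0=\Phi(z_*)-V\Phi(z_*)^*$ we get $\Delta_q(\zeta_i,\eta_i)=0$. Thus $q(t)$ and $\Delta_q(t,\gamma(t))$ have a common root at every $z_i$. Since the $z_i$ accumulate in $\mathbb D$, these polynomials cannot satisfy a B\'ezout identity in $\fN[t]$. So $q$ divides $\Delta_q(t,\gamma(t))$, which is the first assertion.

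As a polynomial in $y$, $\Delta_q$ has the constant leading coefficient $(-1)^n\det V$. Therefore $|\lambda|_v\le1$ implies $|\mu|_v\le1$ whenever $\Delta_q(\lambda,\mu)=0$, and Lemma \ref{deep}(b) applies.
\end{proof}

Let $n_a$ be the total degree, with multiplicities, of the analytic factors of $\det(tI-\Phi)$. We now come to the two main theorems of this section.

\begin{theorem}\label{structure}
Let $\Phi\in L^\infty_{M_n}$ be normal and of bounded type. Suppose that $p(T_\Phi)$ is hyponormal for some polynomial $p$ of degree at least two. Then $\HH=\mathcal H_1\oplus\mathcal H_2\oplus\mathcal H_3$, and accordingly
$$
T_\Phi\cong N\oplus\begin{bmatrix}T_A&*\\0&*\end{bmatrix},
$$
where $N$ is a normal operator, $A\in H^\infty_{M_{n_a}}$ is normal, and $\mathcal H_3\subseteq\HH\ominus\vartheta\HH$ for some inner function $\vartheta$. If $\Phi$ is rational, then $\mathcal H_3$ may be taken finite-dimensional.
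\end{theorem}

\begin{proof}
Let $\Delta$ be the product of the $\Delta_q$ over the polar factors and of the $x-c$ over the constant factors $t-c$. Put $k=\deg\Delta+1$. Define $\Delta(T,T^*)$ with the powers of $T$ on the left, and let
$$
\mathcal H_1=\mathcal N\cap\ker\Delta(T,T^*).
$$
This subspace reduces $T$, and $N=T|\mathcal H_1$ is normal. For polar $q$, Lemma \ref{curve} shows that $\theta^k\omega\Pi_q\HH\subseteq\mathcal H_1$. For $q=t-c$, we have $T=c$ and $T^*=\bar c$ on $\theta\Pi_q\HH$, so this space also lies in $\mathcal H_1$.

Let $q$ be analytic. If $q$ is not regular, then $\theta\Pi_q\HH\perp\mathcal H_1$ by Lemma \ref{irregular}(c). Suppose that $q$ is regular. No factor $x-c$ of $\Delta$ vanishes at $\Phi\Pi_q$. By Lemma \ref{const} and the last paragraph of the proof of Lemma \ref{curve}, $\Delta_{q'}(\Phi,\Phi^*)\Pi_q\neq0$ for every polar $q'$. Hence $\Delta(\Phi,\Phi^*)^*\Pi_q$ is a nonzero element of the field $F_q$. Let $Z$ be its inverse, and choose $0\neq b\in H^\infty$ with $bZ\in H^\infty_{M_n}$. Then
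$$
\theta^kb\,\Pi_qg=\Delta(T,T^*)^*(\theta^kbZg)\perp\mathcal H_1\qquad(g\in\HH).
$$
Taking closures, we may replace $b$ by its inner factor.

Let $\Pi_a$ be the sum of the $\Pi_q$ over the analytic factors; it has rank $n_a$. We have found an inner multiple $\Omega$ of $\theta$ with
$$
\Omega(I-\Pi_a)\HH\subseteq\mathcal H_1,\qquad\Omega\Pi_a\HH\perp\mathcal H_1 .
$$
Put $\vartheta=\theta^n\Omega$, and let $\mathcal H_2$ be the closed span of the spaces $\Phi^i\vartheta\Pi_a\HH$, $0\le i<n$. It is a shift-invariant subspace of $\HH\ominus\mathcal H_1$. It is invariant under $\Phi$, because $\Phi$ satisfies on $\operatorname{ran}\Pi_a$ a monic equation over $H^\infty$ of degree at most $n$. So $\mathcal H_2=\Theta H^2_{\mathbb C^{n_a}}$ with $\Theta$ inner and $\Theta\Theta^*=\Pi_a$. Thus $T|\mathcal H_2\cong T_A$, where $A=\Theta^*\Phi\Theta$ is analytic and normal. Finally $\vartheta\HH\subseteq\mathcal H_1\oplus\mathcal H_2$, which gives the assertion about $\mathcal H_3:=(\mathcal H_1\oplus\mathcal H_2)^\perp$.

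If $\Phi$ is rational, then $\Pi_q$, $P_\lambda$ and $Z$ have entries algebraic over $\mathbb C(z)$. Multiplication by a suitable polynomial makes these entries integral over $\mathbb C[z]$. By Lemma \ref{transfer}(a), the functions $\theta$, $\delta$ and the inner factor of $b$ can then be taken to be finite Blaschke products. Hence so can $\vartheta$.
\end{proof}

\begin{theorem}\label{poly}
Let $\Phi\in L^\infty_{M_n}$ be normal and of bounded type, with a tensored-scalar singularity. If $p(T_\Phi)$ is hyponormal for some polynomial $p$ of degree at least two, then $T_\Phi$ is normal.
\end{theorem}

\begin{proof}
Let $\ker H_\Phi\subseteq\theta_0\HH$ with $\theta_0$ nonconstant, and choose an admissible $v$ with $|\theta_0|_v<1$. By Lemma \ref{transfer}(b), $|y|_v\le|\theta_0|_v\max(|y|_v,|\Phi y|_v)$ for all $y\in\fL^n$. So $\Phi$ is invertible and $|\Phi^{-1}|_v\le|\theta_0|_v<1$. In particular every factor is polar.

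Let $E$ be the largest shift-invariant subspace of $\mathcal N$. By Lemma \ref{curve}, $E=\Theta\HH$ with $\Theta$ square and inner. If $y\in E$ and $\Phi y\in\HH$, then $\Phi y\in E$. Hence
$$
|\Theta^{-1}\Phi y|_v\le\max(|\Theta^{-1}y|_v,|\Phi y|_v).
$$
Applying this to the columns of $\Phi^{-1}$ gives $|\Theta^{-1}|_v\le1$. If $0\ne x\in\mathbb C^n$, then the row $x^*\Phi\Theta$ is not analytic, for otherwise
$$
1=|x^*|_v=|(x^*\Phi\Theta)\Theta^{-1}\Phi^{-1}|_v<1 .
$$

For $g\in E$ let $\rho(g)$ and $\sigma(g)$ be the coefficients of $\bar z$ in $\Phi g$ and $\Phi^*g$. By what we have just shown and the shift-invariance of $E$, we have $\rho(E)=\mathbb C^n$. Also
$$
\|\sigma(g)\|^2-\|\rho(g)\|^2=\langle Cg,g\rangle-\langle Czg,zg\rangle=0,
$$
so $\sigma=V\rho$ for a constant unitary $V$. Put $r=H_\Phi g$ and $s=H_{\Phi^*}g$. By \eqref{C}, applied to $g$ and $zg$, both
$$
\Phi s-\Phi^*r\quad\text{and}\quad\Phi(zs-\sigma(g))-\Phi^*(zr-\rho(g))
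$$
are orthogonal to $\HH$. It follows that $(\Phi V-\Phi^*)\rho(g)\perp z\HH$. Therefore $V^*\Phi^*-\Phi\in H^\infty_{M_n}$. So $H_\Phi=V^*H_{\Phi^*}$, and $C=0$.
\end{proof}

\begin{cor}
Let $p$ be a polynomial of degree at least two.
\begin{enumerate}
\item[(a)] For scalar $\varphi\in L^\infty$ of bounded type, $p(T_\varphi)$ is hyponormal if and only if $T_\varphi$ is normal or analytic.
\item[(b)] Let $\Phi$ be rational and normal, and let $p(T_\Phi)$ be hyponormal. Then $p(T_\Phi)$ is normal if and only if $n_a=0$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) If $\varphi\notin H^\infty$, then $\ker H_\varphi=\theta_0H^2$ with $\theta_0$ nonconstant, and Theorem \ref{poly} applies. Conversely, normal and analytic Toeplitz operators are subnormal.

(b) If $n_a=0$, use Theorem \ref{structure} and the fact that a hyponormal matrix is normal. If $p(T_\Phi)$ is normal, then Lemma \ref{poles}(a) also applies to $\Phi^*$. So $|\mu|_v>1$ implies $|\lambda|_v>1$. All factors are regular by Lemma \ref{irregular}(a), so none is analytic by Lemma \ref{const}.
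\end{proof}

\begin{example}\label{shift}
Let $a,b>0$ with $a^2+b^2=1$, and let
$$
\Phi=\begin{bmatrix}az&b\bar z^2\\ bz^4&-az\end{bmatrix}.
$$
Then $\Phi$ is unitary and $\Phi^2=z^2I$. Also $\Phi$ maps $H^2\oplus z^2H^2$ into $H^2\oplus z^3H^2$. So on the former space $T_\Phi$ is a shift of multiplicity two, and $(0,z^2)$ is orthogonal to its range. Moreover $T_\Phi(0,1)=-a(0,z)$ and $T_\Phi(0,z)=-a(0,z^2)$. Hence $T_\Phi\cong W\oplus U$, where $W$ is the weighted shift with weights $a,a,1,1,\dots$.

The weights are nondecreasing, so every power of $T_\Phi$ is hyponormal. But the kernel of $[W^*,W]=\operatorname{diag}(a^2,0,1-a^2,0,\dots)$ is not invariant under $W$, so $T_\Phi$ is not subnormal. A hyponormal direct sum of a normal operator and an analytic block Toeplitz operator is subnormal. Thus $T_\Phi$ is not unitarily equivalent to such a sum, and the answer to \cite[Problem 6.3]{CHL1} is negative.
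\end{example}

\begin{example}
For no $p$ do the hypotheses of Theorem \ref{structure} imply that $T_\Phi$ is hyponormal. Define a unitary $3\times3$ symbol by $\Phi_0e_1=e_2$, $\Phi_0e_2=\bar ze_3$ and $\Phi_0e_3=z^2e_1$. Following the basis vectors $z^ke_i$ shows that $T_{\Phi_0}\cong J\oplus U$, where $J$ is the nilpotent $2\times2$ Jordan block. Choose $c$ with $p'(c)=0$ and put $\Phi=cI+\Phi_0$. Then $p(T_\Phi)\cong p(c)I_2\oplus p(c+U)$ is hyponormal, while $T_\Phi$ is not.
\end{example}

\begin{example}
Normality of the symbol cannot be omitted from Theorem \ref{poly}. For $\Phi=(z+\bar z)\left[\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right]$ we have $\ker H_\Phi=zH^2_{\mathbb C^2}$ and $T_\Phi^2$ is self-adjoint, but $T_\Phi$ is not normal.
\end{example}

\section{Open Problems}

\noindent\textbf{1. A common extension.} Theorems \ref{entire} and \ref{poly} would both follow from a positive answer to the next question.

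\begin{problem}
Does Theorem \ref{poly} hold for every non-affine entire function in place of $p$?
\end{problem}

\noindent\textbf{2. The exponential function.} Proposition \ref{unimodular} says nothing about branches with $|\lambda/\mu|\to1$. When $\mu=-\lambda$ and $f=\exp$, the leading term for $Q(u,u')$ in \eqref{main} is a positive kernel, so our method gives no contradiction.

\begin{problem}
Let $\Phi$ be rational, and let $T_\Phi$ and $e^{T_\Phi}$ be hyponormal. Must $T_\Phi$ have the form given in Theorem \ref{structure}?
\end{problem}

\begin{thebibliography}{ACHLP}

\bibitem[ACHLP]{ACHLP} M. Abhinand, R. E. Curto, I. S. Hwang, W. Y. Lee and T. Prasad, \emph{Subnormal block Toeplitz operators}, arXiv:2605.02186.

\bibitem[Ab]{Ab} M. B. Abrahamse, \emph{Subnormal Toeplitz operators and functions of bounded type}, Duke Math. J. \textbf{43} (1976), 597--604.

\bibitem[CoL]{CoL} C. C. Cowen and J. J. Long, \emph{Some subnormal Toeplitz operators}, J. Reine Angew. Math. \textbf{351} (1984), 216--220.

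\bibitem[CHKL]{CHKL} R. E. Curto, I. S. Hwang, D. Kang and W. Y. Lee, \emph{Subnormal and quasinormal Toeplitz operators with matrix-valued rational symbols}, Adv. Math. \textbf{255} (2014), 562--585.

\bibitem[CHL1]{CHL1} R. E. Curto, I. S. Hwang and W. Y. Lee, \emph{Hyponormality and subnormality of block Toeplitz operators}, Adv. Math. \textbf{230} (2012), 2094--2151; arXiv:1201.5976.

\bibitem[CHL2]{CHL2} R. E. Curto, I. S. Hwang and W. Y. Lee, \emph{Matrix functions of bounded type: an interplay between function theory and operator theory}, Mem. Amer. Math. Soc. \textbf{260} (2019); arXiv:1611.06462.

\bibitem[CuL]{CuL} R. E. Curto and W. Y. Lee, \emph{Joint hyponormality of Toeplitz pairs}, Mem. Amer. Math. Soc. \textbf{150} (2001), no. 712.

\bibitem[Gi]{Gi} R. Gilmer, \emph{Multiplicative Ideal Theory}, Marcel Dekker, New York, 1972.

\bibitem[GHR]{GHR} C. Gu, J. Hendricks and D. Rutherford, \emph{Hyponormality of block Toeplitz operators}, Pacific J. Math. \textbf{223} (2006), 95--111.

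\bibitem[Ha]{Ha} P. R. Halmos, \emph{Ten problems in Hilbert space}, Bull. Amer. Math. Soc. \textbf{76} (1970), 887--933.

\bibitem[Ya]{Ya} D. V. Yakubovich, \emph{Subnormal operators of finite type I. Xia's model and real algebraic curves in $\mathbb C^2$}, Rev. Mat. Iberoamericana \textbf{14} (1998), 95--115.

\bibitem[ZLZ]{ZLZ} S. Zhu, Y. Lu and C. Zu, \emph{Which hyponormal block Toeplitz operators are either normal or analytic?}, arXiv:2308.01373.

\end{thebibliography}

\end{document}
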